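\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Invariant extensions and transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aaaa}{{\mathfrak a}}
\newcommand{\naaa}{{\mathfrak n}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\res}{\mathit{res}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{prob}[prop]{Problem}

\begin{document}

\maketitle

\tableofcontents

\section{The problem of invariant extension}\label{sec1}

Let $G$ be a connected linear semisimple Lie group of real rank one. Write
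$g=\kappa(g)a(g)n(g)$ according to an Iwasawa decomposition $G=KAN$, and put
$M=Z_K(A)$, $P=MAN$. The symmetric space $X=G/K$ has the origin $o=eK$ and is
compactified by the sphere $\partial X=G/P=K/M$. We give this sphere a
$K$-invariant Riemannian metric. We identify $\aaaa_\C^*$ with $\C$ so that
the half-sum $\rho$ of the positive roots is a positive number.

Fix a discrete subgroup $\Gamma\subset G$ which is convex cocompact in the
following sense.

\begin{ass}\label{ass}
There is a non-empty open $\Gamma$-invariant set $\Omega\subset\partial X$ on
which $\Gamma$ acts freely, and the action on $X\cup\Omega$ is properly
discontinuous and cocompact.
\end{ass}
We put $\Lambda=\partial X\setminus\Omega$ and $B=\Gamma\backslash\Omega$.

Our aim is a short proof of the main theorem of Bunke and Olbrich
\cite[\S3]{BO95} on the meromorphic continuation of the extension map and the
scattering matrices. It is Theorem \ref{main} below. In \cite{BO95} the theorem
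is printed for arbitrary real rank, with cocompactness required on $\Omega$
only. {\em In that generality it is false.} Section \ref{sec5} shows that it
fails for every $G$ of higher rank, and that in rank one cocompactness on
$\Omega$ is not enough. Rank one and Assumption \ref{ass} are the hypotheses
which Bunke and Olbrich adopted afterwards \cite{BO96}, \cite{BO00}. Under them
we prove all the conclusions. We do not need their further hypothesis that $G$
belongs to a series, so the Cayley hyperbolic plane is included.

Let $\sigma$ be a finite dimensional unitary representation of $M$, with dual
$\tilde\sigma$. For $\lambda\in\C$ let $V(\sigma_\lambda)\to\partial X$ be the
homogeneous bundle given by $\sigma_\lambda(man)=\sigma(m)a^{\rho-\lambda}$.
Its smooth and its distribution sections form the spaces
$H^{\sigma,\lambda}_\infty$ and $H^{\sigma,\lambda}_{-\infty}$. We view
sections as functions on $K$. Then these spaces do not depend on $\lambda$,
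and $G$ acts by
\begin{equation}\label{act}
(\pi^{\sigma,\lambda}(g)u)(k)=a(g^{-1}k)^{\lambda-\rho}\,u(\kappa(g^{-1}k))\ .
\end{equation}
The Jacobian of $g^{-1}$ at $kM$ is $a(g^{-1}k)^{-2\rho}$. Integration over $K$
therefore makes $H^{\sigma,\lambda}_{-\infty}$ the dual representation of
$H^{\tilde\sigma,-\lambda}_\infty$.

The $\Gamma$-invariant sections over $\Omega$ form the spaces
$C^{\pm\infty}(B,V_B(\sigma_\lambda))$, and restriction to $\Omega$ gives
$$\res:{}^\Gamma H^{\sigma,\lambda}_{-\infty}\longrightarrow
C^{-\infty}(B,V_B(\sigma_\lambda))\ .$$
If $\nu(x)\,dx$ is a positive smooth invariant density on $\Omega$, then
multiplication by $\nu^{-\lambda/2\rho}$ identifies
$C^{\pm\infty}(B,V_B(\sigma_0))$ with $C^{\pm\infty}(B,V_B(\sigma_\lambda))$.
Thus a family of sections over $B$ is holomorphic exactly if its lift to
$\Omega$ is.

Spaces of continuous operators carry the topology of uniform convergence on
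bounded sets. A meromorphic family $F(\lambda)$ has {\em finite dimensional
singularities} if the coefficients of its principal parts have finite rank.
This property is preserved by transposition and by composition with
holomorphic families. It implies the property of the same name in \cite{BO95}.
Indeed, at a pole $\lambda_0$ of order $n$ let $p$ be a continuous projection
onto the sum of the ranges of these coefficients. Then
$1-p+(\lambda-\lambda_0)^np$ has finite dimensional kernel, and its composition
with $F(\lambda)$ is holomorphic at $\lambda_0$.

\begin{prob}\label{prob}
Find a meromorphic family of continuous maps
$$\ext_\lambda:C^{-\infty}(B,V_B(\sigma_\lambda))\longrightarrow
{}^\Gamma H^{\sigma,\lambda}_{-\infty}\ ,\qquad\lambda\in\C\ ,$$
such that $\res\circ\ext_\lambda=\id$.
\end{prob}

Let $\delta_\Gamma\ge-\infty$ be minimal such that
$\sum_{g\in\Gamma}a(gk)^{-\lambda-\rho}$ converges locally uniformly for
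$kM\in\Omega$ and $\lambda>\delta_\Gamma$. It is classical that
$\delta_\Gamma\le\rho$. For $\Ree\lambda>\delta_\Gamma$ the extension is
defined in \cite{BO95} by
\begin{equation}\label{series}
\langle\ext_\lambda\phi,f\rangle=\langle\phi,\bar f\rangle\ ,\qquad
\bar f=\sum_{g\in\Gamma}(\pi^{\tilde\sigma,-\lambda}(g)f)_{|\Omega}\ ,\quad
f\in H^{\tilde\sigma,-\lambda}_\infty\ .
\end{equation}
We do not start from this series. Instead we write down one linear equation
which every invariant extension satisfies, and we solve it for generic
$\lambda$. Formula (\ref{series}) will follow.

\section{The transfer operator}\label{sec2}

We first show that for every $x=kM\in\Lambda$ some element of $\Gamma$ expands
the tangent space at $x$. We use the visibility property of $X$ \cite{EO}: a
geodesic segment or ray which stays at distance at least $R$ from $o$ subtends
an angle at $o$ which tends to $0$, uniformly, as $R\to\infty$.

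Choose $H\in\aaaa^+$ and put $a_n=\exp(nH)$. By cocompactness there are
$h_n\in\Gamma$ such that, along a subsequence, the points $y_n=h_nka_no$
converge to some $y\in X\cup\Omega$. Suppose that $y\in\Omega$. The point $y_n$
divides the ray from $h_no$ to $h_nx$ into two parts. The distance from $o$ is
convex, so it is at least $d(o,y_n)$ on one of these parts. By visibility the
other endpoint of that part converges to $y$, too. This endpoint lies in
$\Gamma o\cup\Lambda$, a set which misses $\Omega$ and is closed by proper
discontinuity. This is a contradiction.

Hence $y\in X$, and $c_n=h_nka_n$ stays in a compact subset of $G$. Now
$h_n=c_na_n^{-1}k^{-1}$. The isometry $k^{-1}$ takes $x$ to $eP$. The element
$a_n^{-1}$ fixes $eP$ and acts on $T_{eP}\partial X\cong\bar\naaa$
diagonalizably, with eigenvalues $e^{n\alpha(H)}$ for the positive roots
$\alpha$. The differentials of $c_n^{\pm1}$ are bounded. So for large $n$ the
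element $h_n$ stretches all tangent vectors at $x$ by a factor greater than
$2$, and it does the same on a neighbourhood of $x$.

Finitely many such neighbourhoods cover $\Lambda$, and together with $\Omega$
they cover $\partial X$. A subordinate partition of unity gives

\begin{lem}\label{expand}
There are $g_1,\dots,g_m\in\Gamma$ and smooth functions
$\chi_0,\dots,\chi_m\ge0$ on $\partial X$ with sum $1$, such that
$\supp\chi_0\subset\Omega$ and, for $j\ge1$, we have $|dg_j(v)|\ge2|v|$ for all
tangent vectors $v$ at points of $\supp\chi_j$.
\end{lem}

\begin{ddd}
The transfer operator $L_\lambda$ on $H^{\tilde\sigma,-\lambda}_\infty$ and its
transpose $L'_\lambda$ on $H^{\sigma,\lambda}_{-\infty}$ are
$$L_\lambda f=\sum_{j=1}^m\pi^{\tilde\sigma,-\lambda}(g_j)(\chi_jf)\ ,\qquad
L'_\lambda u=\sum_{j=1}^m\chi_j\,\pi^{\sigma,\lambda}(g_j^{-1})u\ .$$
\end{ddd}

We now invert $1-L_\lambda$. By (\ref{act}),
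$$(L_\lambda f)(x)=\sum_{j=1}^mA_j(\lambda,x)\,f(g_j^{-1}x)\ .$$
For $x=kM$ the linear map $A_j(\lambda,x)$ is
$\chi_j(g_j^{-1}x)\,a(g_j^{-1}k)^{-\lambda-\rho}$ times an isometry between
fibres, which is smooth in $x$ and independent of $\lambda$. On the support of
$A_j$ we have $\|dg_j^{-1}\|\le1/2$, and therefore
$a(g_j^{-1}k)^{-2\rho}\le1/2$. Thus
$$b(\lambda):=\sum_{j=1}^m\sup_x\|A_j(\lambda,x)\|$$
is locally bounded and tends to $0$ as $\Ree\lambda\to+\infty$.

Let $C^r$ be the Banach space of $r$ times continuously differentiable sections
with the norm $\|f\|_r=\sum_{l\le r}\sup|\nabla^lf|$. Here $\nabla$ is formed
with $K$-invariant connections, and $|\cdot|$ is the operator norm of a
multilinear map. The family $L_\lambda$ is entire in the operator norm of every
$C^r$. By the chain rule, $\nabla^r(L_\lambda f)$ is the sum of the terms
$A_j\,(\nabla^rf)(dg_j^{-1}\,\cdot\,,\dots,dg_j^{-1}\,\cdot\,)$ and of terms
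with fewer derivatives of $f$. Hence, for $r\ge1$,
\begin{equation}\label{LY}
\|L_\lambda f\|_0\le b(\lambda)\|f\|_0\ ,\qquad
\|L_\lambda f\|_r\le2^{-r}b(\lambda)\|f\|_r+C_{r,\lambda}\|f\|_{r-1}\ .
\end{equation}

Let $Q_\epsilon$ be the convolution with a smooth probability density on $K$
supported within distance $\epsilon$ of the identity. It is smoothing, and so it
is compact on $C^r$. The $K$-invariance of the norms and the mean value
theorem give
$$\|f-Q_\epsilon f\|_r\le2\|f\|_r\ ,\qquad
\|f-Q_\epsilon f\|_{r-1}\le C_r\,\epsilon\,\|f\|_r\ .$$
By (\ref{LY}) the norm of $L_\lambda(1-Q_\epsilon)$ on $C^r$ is at most
$2^{1-r}b(\lambda)+C_{r,\lambda}C_r\epsilon$. If $b(\lambda)<2^{r-1}$, this is
less than $1$ for small $\epsilon$. Then
$$1-L_\lambda=\bigl(1-L_\lambda(1-Q_\epsilon)\bigr)-L_\lambda Q_\epsilon$$
is invertible plus compact, so it is Fredholm of index $0$ on $C^r$.

We apply the analytic Fredholm theorem \cite[Thm.~C.8]{DZ}: {\em if a
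holomorphic family of Fredholm operators on a Banach space, parametrized by a
connected open subset of $\C$, is invertible at one point, then its inverse is
meromorphic with finite dimensional singularities.}

Let $D$ be an open disc containing a point $\lambda_1$ with $b(\lambda_1)<1$.
Choose $r_0\ge1$ such that $b<2^{r_0-1}$ on $D$, and let $r\ge r_0$. By
(\ref{LY}) the operator $1-L_{\lambda_1}$ is injective on $C^0$. Having index
$0$ on $C^r$, it is invertible there. So the inverse $R_r(\lambda)$ of
$1-L_\lambda$ on $C^r$ is meromorphic on $D$, with finite dimensional
singularities.

Where both exist, $R_r(\lambda)$ is the restriction of $R_{r_0}(\lambda)$. The
same is then true of all Laurent coefficients. Hence every pole of $R_r$ is a
pole of $R_{r_0}$, and neither the order nor the ranks increase with $r$. It
follows that $(1-L_\lambda)^{-1}$ is meromorphic on $D$, with finite dimensional
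singularities, as a family of operators on $\bigcap_rC^r$. The discs $D$
exhaust $\C$. After transposition we have

\begin{prop}\label{inverse}
There is a closed discrete set $Z\subset\C$ such that $1-L'_\lambda$ is
invertible on $H^{\sigma,\lambda}_{-\infty}$ for $\lambda\notin Z$. The inverse
is meromorphic on $\C$ and has finite dimensional singularities.
\end{prop}

\section{The extension map and the scattering matrix}\label{sec3}

If $u\in H^{\sigma,\lambda}_{-\infty}$ is $\Gamma$-invariant, then
$L'_\lambda u=\sum_{j\ge1}\chi_ju$. In other words,
\begin{equation}\label{key}
(1-L'_\lambda)u=\chi_0\,\res(u)\ ,
\end{equation}
where the right hand side is extended by zero to $\partial X$. This dictates
the definition.

\begin{ddd}\label{defext}
For $\phi\in C^{-\infty}(B,V_B(\sigma_\lambda))$ put
$\ext_\lambda\phi=(1-L'_\lambda)^{-1}(\chi_0\phi)$.
\end{ddd}
By Proposition \ref{inverse} this is a meromorphic family of continuous maps
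with finite dimensional singularities. Equation (\ref{key}) says that
\begin{equation}\label{uniq}
u=\ext_\lambda(\res\,u)\qquad\mbox{for all }
u\in{}^\Gamma H^{\sigma,\lambda}_{-\infty}\ ,\ \lambda\notin Z\ .
\end{equation}
In particular, any solution of Problem \ref{prob} coincides with $\ext$.

To see that $\ext$ is a solution we must check that
\begin{equation}\label{ident}
\pi^{\sigma,\lambda}(g)\circ\ext_\lambda=\ext_\lambda\quad(g\in\Gamma)\ ,\qquad
(\ext_\lambda\phi)_{|\Omega}=\phi\ .
\end{equation}
Both identities are meromorphic in $\lambda$ and continuous in $\phi$. So it
suffices to treat smooth $\phi$ and points $\lambda\notin Z$ on the line
$\Ree\lambda=\rho$. On this line the factor $a(g^{-1}k)^{\lambda-\rho}$ in
(\ref{act}) has modulus one. Therefore $|\phi|$ is a $\Gamma$-invariant function
on $\Omega$, and it is bounded because $B$ is compact. Extend $\phi$ by zero on
$\Lambda$. The result is a bounded measurable $\Gamma$-invariant section $u$
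with $\res\,u=\phi$. By (\ref{uniq}) it equals $\ext_\lambda\phi$, and
(\ref{ident}) follows.

Next we recover (\ref{series}). For $\Ree\lambda>\delta_\Gamma$ the series
$\bar f$ converges to a continuous section over $B$. This section is holomorphic
in $\lambda$ and bounded by a multiple of $\|f\|_0$. If $\phi$ is smooth, then
$f\mapsto\langle\phi,\bar f\rangle$ is an invariant distribution which restricts
to $\phi$. By (\ref{uniq}) it is $\ext_\lambda\phi$ for $\lambda\notin Z$.
Smooth sections are dense, so $\ext$ has no poles in this half-plane. Moreover
$\bar f$ is the image of $f$ under the transpose of $\ext_\lambda$. Hence
$\bar f$ is smooth, and (\ref{series}) holds for all distributions $\phi$.

We turn to the scattering matrix. The Weyl group is $\{1,w\}$, and
$\lambda^w=-\lambda$. As in \cite{BO95} we take $\sigma$ to be Weyl invariant
for this purpose, passing to $\sigma\oplus\sigma^w$ if necessary. Let
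$J_\lambda$ be the Knapp--Stein operator for $w$, normalized on the minimal
$K$-type. We use the following classical facts (\cite{KS}, \cite{Kn}), which do
not involve $\Gamma$ and are also taken for granted in \cite{BO95}.
\begin{itemize}
\item[(J1)] The $J_\lambda:H^{\sigma,\lambda}_{\pm\infty}\to
H^{\sigma,-\lambda}_{\pm\infty}$ form a meromorphic family of continuous
$G$-maps, and $J_{-\lambda}\circ J_\lambda=\id$.
\item[(J2)] They are pseudodifferential operators, in the calculus adapted to
the graded group $\bar N$. In particular, if $\theta_1,\theta_2$ are smooth
functions with disjoint supports, then $\theta_1J_\lambda\theta_2$ is a
meromorphic family of smoothing operators.
\item[(J3)] $J_\lambda$ is holomorphic at the {\em good} points, those with
$2\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle\notin\Z$ for all
roots $\alpha$.
\end{itemize}
Linearity of $G$ enters only through (J3). For everything else a finite centre
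is enough.

\begin{ddd}
The scattering matrix is
$$S_\lambda=\res\circ J_\lambda\circ\ext_\lambda:
C^{-\infty}(B,V_B(\sigma_\lambda))\longrightarrow
C^{-\infty}(B,V_B(\sigma_{-\lambda}))\ .$$
\end{ddd}
It is meromorphic on $\C$. Wherever $J_\lambda$ is holomorphic, its
singularities come from $\ext_\lambda$ and are finite dimensional. Since
$J_\lambda\,\ext_\lambda\phi$ is invariant, (\ref{uniq}) gives
\begin{equation}\label{inter}
\ext_{-\lambda}\circ S_\lambda=J_\lambda\circ\ext_\lambda\ .
\end{equation}
Applying $\res\circ J_{-\lambda}$ we get $S_{-\lambda}\circ S_\lambda=\id$. The
scattering matrix of the trivial Weyl group element is
$\res\circ\ext_\lambda=\id$, so this accounts for all the functional equations
of \cite{BO95}.

It remains to compare $S_\lambda$ with $J_\lambda$. Let $U\subset\Omega$ be an
open set, not necessarily connected, which projects injectively to $B$. Let
$\psi$ be a distribution section with compact support in $U$, and let
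$\bar\psi$ be the corresponding section over $B$. Then
$\ext_\lambda\bar\psi-\psi$ vanishes on $U$. Given $\theta\in C_c^\infty(U)$,
choose $\eta\in C_c^\infty(U)$ equal to $1$ near $\supp\theta$. We obtain
$$\theta\,(S_\lambda\bar\psi-J_\lambda\psi)
=\theta J_\lambda(1-\eta)\,(\ext_\lambda\bar\psi-\psi)\ .$$
By (J2), $S_\lambda-J_\lambda$ is thus a meromorphic family of smoothing
operators on $U$. Any two points of $B$ lie in the image of one such $U$, so this
describes the whole kernel of $S_\lambda$ up to a smooth one. This completes the
proof of

\begin{theorem}\label{main}
Let $G$ have real rank one and let $\Gamma$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item Problem \ref{prob} has exactly one solution, namely
$$\ext_\lambda\phi=\Bigl(1-\sum_{j=1}^m\chi_j\,
\pi^{\sigma,\lambda}(g_j^{-1})\Bigr)^{-1}(\chi_0\phi)\ .$$
Its singularities are finite dimensional. For $\Ree\lambda>\delta_\Gamma$ it is
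holomorphic and given by (\ref{series}).
\item The scattering matrices $S_\lambda$ form a meromorphic family of
pseudodifferential operators on all of $\C$. Locally they differ from
$J_\lambda$ by smoothing operators. They satisfy
$S_{-\lambda}\circ S_\lambda=\id$, and their singularities at good points are
finite dimensional.
\end{enumerate}
\end{theorem}

\section{Eisenstein series}\label{sec4}

Let $\gamma$ be a finite dimensional representation of $K$ and let
$T\in\Hom_M(V_\sigma,V_\gamma)$. The Poisson transform
$$(P^T_\lambda u)(g)=\int_Ka(g^{-1}k)^{-\lambda-\rho}\,
\gamma(\kappa(g^{-1}k))\,T\,u(k)\,dk$$
has a smooth kernel which is entire in $\lambda$. Following \cite{BO95}, put
$E(\lambda,\phi,T)=P^T_\lambda\,\ext_\lambda\phi$. Theorem \ref{main} and
(\ref{inter}) give

\begin{prop}
The Eisenstein series is meromorphic on $\C$ with finite dimensional
singularities, and
$E(-\lambda,S_\lambda\phi,T)=P^T_{-\lambda}J_\lambda\,\ext_\lambda\phi$.
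\end{prop}
So the functional equation of the Poisson transform, which has the form
$P^T_{-\lambda}J_\lambda=P^{T'}_\lambda$ with $T'$ depending on $T$ and
$\lambda$ (see \cite[\S4]{BO95}), becomes
$E(-\lambda,S_\lambda\phi,T)=E(\lambda,\phi,T')$.

\section{The case of weaker hypotheses}\label{sec5}

This section justifies our two corrections to the statement in \cite{BO95}. It
is not used in the proof of Theorem \ref{main}.

Consider rank one first. The proof in \cite[\S3]{BO95} embeds $X$ into a larger
space $X'$ of the same series, and it uses that $\Gamma$ acts properly and
cocompactly on $\partial X'\setminus\Lambda$. The nearest point projection
extends to a continuous equivariant surjection
$\partial X'\to X\cup\partial X$, under which $\partial X'\setminus\Lambda$ is
the preimage of $X\cup\Omega$. So that proof already requires Assumption
\ref{ass}.

Cocompactness on $\Omega$ alone does not suffice. Let $G=PSL(2,\R)$, let
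$\sigma$ be trivial, and let $\Gamma$ be generated by $x\mapsto ex$. Theorem
\ref{main} applies to the union of the half-lines $\Omega_\pm=\pm(0,\infty)$,
and $S_\lambda$ splits into four blocks $S_\lambda^{\pm\pm}$. The group also acts
freely and cocompactly on $\Omega_+$ alone. The scattering matrix for that choice
is $S^{++}_\lambda$, and
$$S^{++}_{-\lambda}S^{++}_\lambda=\id-S^{+-}_{-\lambda}S^{-+}_\lambda\ .$$
Here $\delta_\Gamma=-\rho$. For real $\lambda$ with $|\lambda|<\rho$, formula
(\ref{series}) shows that $\ext_{\pm\lambda}$ take non-negative sections to
positive measures. Off the diagonal the kernel of $J_{\pm\lambda}$ is a constant
times a positive function, and the constant is non-zero for generic $\lambda$.
Hence $S^{-+}_\lambda$ and $S^{+-}_{-\lambda}$ take positive sections to non-zero
multiples of positive sections. Their product is not zero, so $S^{++}_\lambda$
violates the functional equation.

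Now let $G$ be any group of real rank at least two. Take $\Gamma=\{1\}$ and a
simple reflection $w$. The scattering matrix for $w$ is the Knapp--Stein operator
itself. Where its defining integral converges, its kernel is a non-zero measure
carried by the $G$-orbit of $(eP,wP)$. This orbit misses the diagonal and has
positive codimension. So the operator is not pseudodifferential.

In higher rank even the meromorphic continuation can fail. The group
$G=PSL(2,\R)^2$ belongs to the series $SO_0(1,n)^2$. Write
$\partial X=(\R\cup\{\infty\})\times\R/2\pi\Z$, let $\sigma$ be trivial, and let
$\Gamma$ be generated by $h(x,y)=(ex,y+1)$. It acts freely, properly and
cocompactly on $\Omega=\{x\ne0,\infty\}$. For
$\lambda=(\lambda_1,\lambda_2)$ put $s=(\lambda_1+\rho_1)/2\rho_1$. In the
coordinates $(x,y)$ the generator acts on distributions by
$u\mapsto e^{1-s}\,u\circ h$ and on test functions by $F\mapsto e^s\,F\circ h$.

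Let $s\in i(n+2\pi\Z)$ with $n\in\Z$. The section $\phi$ which equals
$e^{iny}/x$ for $x>0$ and vanishes for $x<0$ is invariant on $\Omega$. Choose
$f\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $F=f(x)e^{-iny}$. Then
$F-e^sF\circ h=(f(x)-f(ex))e^{-iny}$ is supported in $\Omega$. An invariant
extension $u$ of $\phi$ would satisfy
$$0=\langle u,F-e^sF\circ h\rangle
=2\pi\int_0^\infty\frac{f(x)-f(ex)}{x}\,dx=2\pi\ .$$
So $\res$ is not onto at these parameters, which are dense in the real hyperplane
$\Ree s=0$ of $\C^2$. A local holomorphic denominator of a meromorphic right
inverse would vanish on an open piece of this hyperplane, and hence identically.
We have found

\begin{prop}
The theorem as printed in \cite{BO95} fails for every $G$ of real rank at least
two. For $G=PSL(2,\R)^2$ the extension problem need not have any meromorphic
solution. In rank one the functional equation can fail if $\Gamma$ is only
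assumed to be cocompact on $\Omega$.
\end{prop}

\bigskip\noindent
{\bf Historical remarks}\\
For functions on real hyperbolic manifolds, the continuation of Eisenstein series
and scattering matrices goes back to Patterson \cite{Pa}, Mandouvalos \cite{Ma}
and Perry \cite{Pe}. It can be derived from the continuation of the resolvent of
the Laplacian, for which see Mazzeo and Melrose \cite{MM} and Vasy \cite{Va}.

The extension map, and the definitions of $S_\lambda$ and $E$ in terms of it, are
due to Bunke and Olbrich \cite{BO95}. The closest earlier result is their
published version \cite[Thm.~5.10]{BO00}, which also allows twists by
representations of $\Gamma$. That proof estimates all derivatives of the series
(\ref{series}), establishes the functional equations in a strip, and inverts the
scattering matrix by a parametrix. It then embeds $G$ into a larger group and
tensors with finite dimensional representations. All of these steps are replaced
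here by (\ref{LY}) and (\ref{key}). The embedding is not available for the Cayley
plane, where \cite{BO00} assumes $\delta_\Gamma<0$. Delarue and Hilgert \cite{DH}
exclude this space for the same reason and expect the restriction to be
removable. We know of no earlier proof in that case.

The tools of Section \ref{sec2} are not new. Expansion at the limit set is a
well-known property of convex cocompact groups, see Sullivan \cite{Su}. The
estimate (\ref{LY}) is of Doeblin--Fortet or Lasota--Yorke type, and the Fredholm
theory of weighted sums of contractions on $C^r$ is due to Ruelle \cite{Ru}.
Transfer operators of Bowen--Series type were related to boundary distributions
by Pollicott \cite{Po}, and they are a standard tool for Selberg zeta functions
\cite{GLZ}. For surfaces, invariant distributions on the limit set are related to
resonant states of the geodesic flow in \cite{GHW}. Continuing a family by
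exhibiting it as the unique solution of a holomorphic system of equations is the
principle of Bernstein \cite{BL}. What we add is the use of a smooth partition of
unity on the whole sphere, which turns the extension problem into the single
inhomogeneous equation (\ref{key}).

\end{document}
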